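# DECOMPOSITION TABLES FOR A CHAIN OF RANDOMIZATIONS: A SHORT PROOF

Claude

*Autonomous unpublished manuscript*

Brien and Bailey showed that, when each design in a chain of two randomizations is structure balanced, the efficiency factors multiply and the data space may be decomposed starting from either end of the chain. We give a shorter, self-contained proof of their theorem in full. First, we observe that the decomposition for a single randomization is itself related by structure balance to both of the structures that produce it. This makes the theorem's three assertions about balance into instances of one transitivity statement. Then we identify each decomposition by the linear span of its idempotents. The two orders of decomposition give the same span, so they agree, and no residual has to be calculated. The argument also describes the decomposition for a chain of any length.

**1. Introduction.** The purpose of this paper is to simplify the proof of the theorem that justifies decomposition tables for experiments whose randomizations form a chain. In such an experiment, a set $\Gamma$ is randomized to a set $\Upsilon$, which is randomized to the set $\Omega$ of observational units. The sets $\Omega$, $\Upsilon$ and $\Gamma$ bring with them orthogonal decompositions $\mathcal P$, $\mathcal Q$ and $\mathcal R$, and these have to be merged into one decomposition of the data space.

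EXAMPLE 1 (A field trial with laboratory analyses). Three treatments are grown in three blocks of two plots, each pair of treatments sharing one block. Two samples from every plot are then analysed in three laboratory runs of four analyses. Each run takes one sample from each plot in two of the blocks, and each pair of blocks shares one run. Here $\Gamma$, $\Upsilon$ and $\Omega$ consist of 3 treatments, 6 plots and 12 analyses. Neither phase is orthogonal. We may merge analyses with plots and then bring in treatments, or we may begin by merging plots with treatments. We need to know that both routes are available and that they lead to the same table.

The theory for one randomization rests on the general balance of Nelder [10], discussed by Houtman and Speed [6], and on the geometry of James and Wilkinson [8]. Two-phase experiments go back to McIntyre [9], and Wood, Williams and Speed [13] studied nonorthogonal ones. Brien [2] introduced tiers, and Brien and Bailey [3] classified multiple randomizations. The result that concerns us is Theorem 5.1 of Brien and Bailey [4], restated below as Theorem 4.1. The sequel [5] deals with randomizations that do not form a chain, while [1] quotes the theorem when deriving models. We know of no published proof other than that in [4].

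The theorem has three parts about balance and a fourth about the order of decomposition. In [4], each of the first three is verified by its own calculation. For the fourth, the idempotents of both decompositions are written out and matched, with separate calculations for two kinds of residual. Our proof differs in two ways. Lemma 3.1(iii) turns the second and third parts into special cases of the first. Lemma 3.1(i) describes a decomposition without reference to efficiency factors or residuals, and this reduces the fourth part to the remark that both decompositions span the same space as the matrices $\mathbf P$, $\mathbf{PQP}$ and $\mathbf{PQRQP}$.

Several ingredients are not new. The one-line calculation for the first part is essentially that of [4], where the formula for $\mathbf I_{\mathcal Q}(\mathbf P\triangleright\mathbf Q)\mathbf I_{\mathcal Q}$ and a cancellation equivalent to Lemma 3.1(ii) also appear. The idempotent $\lambda^{-1}\mathbf{PQP}$ is due to [8]. Studying a design through an algebra of matrices goes back to James [7], and Lemma 2.1 is a standard fact from the theory of commutative quadratic subspaces; see Seely [11]. Equation (3.1) below is a finite form of the smearing of a projection-valued measure by a Markov kernel; see [12], Chapter 15. We prove everything that we use.

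Section 2 concerns a single structure and Section 3 a single randomization. Section 4 states and proves the theorem, and Section 5 applies it to longer chains.

**2. Structure on one set of objects.** Let $V_\Omega$ be the space of real vectors indexed by $\Omega$. As in [4], the allocations are used to regard the spaces for the other two sets as subspaces $V_\Gamma\le V_\Upsilon\le V_\Omega$, so all matrices are $\Omega\times\Omega$. A prime denotes transposition and angle brackets denote real linear span.

DEFINITION 1. A *structure* on a subspace $V$ of $V_\Omega$ is a set $\mathcal P$ of nonzero, symmetric, mutually orthogonal idempotents whose sum $\mathbf I_{\mathcal P}$ is the orthogonal projector onto $V$.

Thus a structure is an orthogonal decomposition of $V$. Whenever a list of idempotents includes the zero matrix, that matrix is discarded.

LEMMA 2.1. *Two structures with the same linear span are equal.*

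PROOF. The matrix $\sum_{\mathbf P}c_{\mathbf P}\mathbf P$ is idempotent exactly when every $c_{\mathbf P}$ is $0$ or $1$. Hence $\mathcal P$ consists of those nonzero idempotents in $\langle\mathcal P\rangle$ whose images are minimal. □

**3. Structure for one randomization.** The two definitions in this section are those of [4].

DEFINITION 2. Let $\mathcal P$ be a structure on $V$ and $\mathcal Q$ a structure on a subspace of $V$. Then $\mathcal Q$ is *structure balanced* in relation to $\mathcal P$, written $\mathcal P\leftarrow\mathcal Q$, if there are scalars $\lambda_{\mathbf{PQ}}$ such that

$$\mathbf I_{\mathcal Q}\mathbf P\mathbf I_{\mathcal Q}=\sum_{\mathbf Q\in\mathcal Q}\lambda_{\mathbf{PQ}}\mathbf Q\qquad\text{for all }\mathbf P\in\mathcal P. \tag{3.1}$$

These scalars are the *efficiency factors*, and they form the *efficiency matrix* $\Lambda_{\mathcal{PQ}}$.

Multiplying (3.1) on both sides by elements of $\mathcal Q$ gives

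$$\mathbf{QPQ}=\lambda_{\mathbf{PQ}}\mathbf Q,\qquad \mathbf Q_1\mathbf P\mathbf Q_2=\mathbf 0\quad\text{if }\mathbf Q_1\ne\mathbf Q_2. \tag{3.2}$$

This is the form used in Definition 1 of [4]; summing it recovers (3.1). Multiplying (3.1) on one side only gives

$$\mathbf{QPI}_{\mathcal Q}=\lambda_{\mathbf{PQ}}\mathbf Q=\mathbf I_{\mathcal Q}\mathbf{PQ}. \tag{3.3}$$

Since $(\mathbf{PQ})'(\mathbf{PQ})=\lambda_{\mathbf{PQ}}\mathbf Q$, we have $\lambda_{\mathbf{PQ}}=0$ if and only if $\mathbf{PQ}=\mathbf 0$.

DEFINITION 3. Suppose that $\mathcal P\leftarrow\mathcal Q$. The *parts* of $\mathbf P$ are the matrices

$$\mathbf P\triangleright\mathbf Q=\lambda_{\mathbf{PQ}}^{-1}\mathbf{PQP}\quad(\lambda_{\mathbf{PQ}}\neq0)\qquad\text{and}\qquad \mathbf P\vdash\mathcal Q=\mathbf P-\sum_{\mathbf Q:\,\lambda_{\mathbf{PQ}}\ne0}\mathbf P\triangleright\mathbf Q,$$

the last being the *residual*. The set of all nonzero parts of elements of $\mathcal P$ is denoted $\mathcal P\triangleright\mathcal Q$.

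LEMMA 3.1. *Suppose that $\mathcal P\leftarrow\mathcal Q$. Then:*

(i) *$\mathcal P\triangleright\mathcal Q$ is a structure on the same space as $\mathcal P$, and*
$$\langle\mathcal P\triangleright\mathcal Q\rangle=\langle\mathbf P,\ \mathbf{PQP}:\mathbf P\in\mathcal P,\ \mathbf Q\in\mathcal Q\rangle;$$

(ii) *$(\mathbf P\triangleright\mathbf Q)\mathbf I_{\mathcal Q}=\mathbf{PQ}$ and $(\mathbf P\vdash\mathcal Q)\mathbf I_{\mathcal Q}=\mathbf 0$;*

(iii) *$\mathcal P\leftarrow(\mathcal P\triangleright\mathcal Q)\leftarrow\mathcal Q$. The nonzero efficiency factors for the left arrow are $1$, between each $\mathbf P$ and its own parts. Those for the right arrow are $\lambda_{\mathbf{PQ}}$, between $\mathbf P\triangleright\mathbf Q$ and $\mathbf Q$.*

PROOF. (i) We have $(\mathbf{PQ}_1\mathbf P)(\mathbf{PQ}_2\mathbf P)=\mathbf P(\mathbf Q_1\mathbf{PQ}_2)\mathbf P$. So, by (3.2), the matrices $\mathbf P\triangleright\mathbf Q$ for a fixed $\mathbf P$ project onto mutually orthogonal subspaces of $\operatorname{Im}\mathbf P$, and $\mathbf P\vdash\mathcal Q$ projects onto what remains of $\operatorname{Im}\mathbf P$. The span can be read from Definition 3, because $\mathbf{PQP}=\mathbf 0$ when $\lambda_{\mathbf{PQ}}=0$.

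(ii) The first equation follows from (3.3). It gives $(\mathbf P\vdash\mathcal Q)\mathbf I_{\mathcal Q}=\mathbf{PI}_{\mathcal Q}-\sum_{\mathbf Q}\mathbf{PQ}=\mathbf 0$.

(iii) For the left arrow, (3.1) just says that $\mathbf P$ is the sum of its parts. For the right arrow, (ii) and (3.3) give $\mathbf I_{\mathcal Q}(\mathbf P\triangleright\mathbf Q)\mathbf I_{\mathcal Q}=\lambda_{\mathbf{PQ}}\mathbf Q$ and $\mathbf I_{\mathcal Q}(\mathbf P\vdash\mathcal Q)\mathbf I_{\mathcal Q}=\mathbf 0$. □

EXAMPLE 1 (Continued). Take

- $\mathcal P=\{\mathbf P_0,\mathbf P_{\mathrm R},\mathbf P_{\mathrm A}\}$ for Mean, Runs and Analyses[Runs];
- $\mathcal Q=\{\mathbf Q_0,\mathbf Q_{\mathrm B},\mathbf Q_{\mathrm P}\}$ for Mean, Blocks and Plots[Blocks];
- $\mathcal R=\{\mathbf R_0,\mathbf R_{\mathrm T}\}$ for Mean and Treatments.

For a treatment contrast $(\tau_1,\tau_2,\tau_3)$, the block that omits treatment $i$ has mean $-\tau_i/2$. Hence one quarter of the sum of squares of the contrast lies between blocks. The same holds for block contrasts in relation to runs, while contrasts within blocks sum to zero in every run. Therefore $\mathcal P\leftarrow\mathcal Q\leftarrow\mathcal R$, with

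$$\Lambda_{\mathcal{PQ}}=\begin{bmatrix}1&0&0\\0&\frac14&0\\0&\frac34&1\end{bmatrix},\qquad\Lambda_{\mathcal{QR}}=\begin{bmatrix}1&0\\0&\frac14\\0&\frac34\end{bmatrix}.$$

**4. Structure for a chain of two randomizations.** In the application, $\mathcal P$, $\mathcal Q$ and $\mathcal R$ are structures on $V_\Omega$, $V_\Upsilon$ and $V_\Gamma$, but any three nested subspaces will do.

THEOREM 4.1 (Brien and Bailey [4], Theorem 5.1). *Let $\mathcal P\leftarrow\mathcal Q\leftarrow\mathcal R$, with efficiency matrices $\Lambda_{\mathcal{PQ}}$ and $\Lambda_{\mathcal{QR}}$. Then:*

(a) *$\mathcal P\leftarrow\mathcal R$, with $\Lambda_{\mathcal{PR}}=\Lambda_{\mathcal{PQ}}\Lambda_{\mathcal{QR}}$;*

(b) *$(\mathcal P\triangleright\mathcal Q)\leftarrow\mathcal R$, with $\lambda_{\mathbf P\triangleright\mathbf Q,\mathbf R}=\lambda_{\mathbf{PQ}}\lambda_{\mathbf{QR}}$ and $\lambda_{\mathbf P\vdash\mathcal Q,\mathbf R}=0$;*

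(c) *$\mathcal P\leftarrow(\mathcal Q\triangleright\mathcal R)$, with $\lambda_{\mathbf P,\mathbf Q\triangleright\mathbf R}=\lambda_{\mathbf P,\mathbf Q\vdash\mathcal R}=\lambda_{\mathbf{PQ}}$;*

(d) *the structures $(\mathcal P\triangleright\mathcal Q)\triangleright\mathcal R$ and $\mathcal P\triangleright(\mathcal Q\triangleright\mathcal R)$ are both equal to*
$$\{(\mathbf P\triangleright\mathbf Q)\triangleright\mathbf R:\lambda_{\mathbf{PQ}}\lambda_{\mathbf{QR}}\ne0\}\cup\{(\mathbf P\triangleright\mathbf Q)\vdash\mathcal R:\lambda_{\mathbf{PQ}}\neq0\}\cup\{\mathbf P\vdash\mathcal Q\},$$
*where $\mathbf P$, $\mathbf Q$ and $\mathbf R$ range over $\mathcal P$, $\mathcal Q$ and $\mathcal R$.*

PROOF. (a) The spaces are nested, so two uses of (3.1) give

$$\mathbf I_{\mathcal R}\mathbf P\mathbf I_{\mathcal R}=\mathbf I_{\mathcal R}(\mathbf I_{\mathcal Q}\mathbf P\mathbf I_{\mathcal Q})\mathbf I_{\mathcal R}=\sum_{\mathbf Q}\sum_{\mathbf R}\lambda_{\mathbf{PQ}}\lambda_{\mathbf{QR}}\mathbf R .$$

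(b) Apply (a) to $(\mathcal P\triangleright\mathcal Q)\leftarrow\mathcal Q\leftarrow\mathcal R$, taking the left arrow and its efficiency factors from Lemma 3.1(iii).

(c) Apply (a) to $\mathcal P\leftarrow\mathcal Q\leftarrow(\mathcal Q\triangleright\mathcal R)$, taking the right arrow and its efficiency factors from Lemma 3.1(iii).

(d) Both structures exist by (b) and (c), and the displayed set is Definition 3 written out for the first of them, using the efficiency factors in (b). Two applications of Lemma 3.1(i) to each structure give

$$\begin{aligned}
\langle\mathcal P\triangleright(\mathcal Q\triangleright\mathcal R)\rangle&=\langle\mathbf P,\ \mathbf{PQP},\ \mathbf{PQRQP}\rangle,\\
\langle(\mathcal P\triangleright\mathcal Q)\triangleright\mathcal R\rangle&=\langle\mathbf P,\ \mathbf{PQP},\ \mathbf{DRD}\rangle,
\end{aligned}$$

where $\mathbf D$ ranges over $\mathcal P\triangleright\mathcal Q$. Now $\mathbf{DRD}=(\mathbf{DI}_{\mathcal Q})\mathbf R(\mathbf{DI}_{\mathcal Q})'$, and Lemma 3.1(ii) shows that the nonzero matrices $\mathbf{DI}_{\mathcal Q}$ are precisely the nonzero matrices $\mathbf{PQ}$. So the spans coincide, and Lemma 2.1 completes the proof. □

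Although the proof does not need it, the two decompositions are easily matched row by row. By (b), (c) and the expression for $\mathbf{DRD}$,

$$(\mathbf P\triangleright\mathbf Q)\triangleright\mathbf R=(\lambda_{\mathbf{PQ}}\lambda_{\mathbf{QR}})^{-1}\mathbf{PQRQP}=\mathbf P\triangleright(\mathbf Q\triangleright\mathbf R).$$

The linear map $\mathbf X\mapsto\lambda_{\mathbf{PQ}}^{-1}\mathbf{PXP}$ therefore takes $\mathbf Q\vdash\mathcal R$ to $(\mathbf P\triangleright\mathbf Q)\vdash\mathcal R$.

EXAMPLE 1 (Continued). Part (a) shows that Treatments has efficiency $1/16$ in Runs and $15/16$ in Analyses[Runs]. Each of the matrices $\mathbf P$, $\mathbf{PQP}$ and $\mathbf{PQRQP}$ is a scalar multiple of one of

$$\mathbf P_0,\quad\mathbf P_{\mathrm R},\quad\mathbf P_{\mathrm A},\quad\mathbf P_{\mathrm A}\mathbf Q_{\mathrm B}\mathbf P_{\mathrm A},\quad\mathbf Q_{\mathrm P},\quad\mathbf Q_{\mathrm P}\mathbf R_{\mathrm T}\mathbf Q_{\mathrm P}.$$

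Their span has six minimal idempotents, which are the six rows of Table 1. The efficiency factors in the treatments tier come from part (b).

TABLE 1
*Decomposition table for Example 1*

| analyses tier | | plots tier | | | treatments tier | | |
|---|---|---|---|---|---|---|---|
| **source** | **d.f.** | **eff.** | **source** | **d.f.** | **eff.** | **source** | **d.f.** |
| Mean | 1 | 1 | Mean | 1 | 1 | Mean | 1 |
| Runs | 2 | 1/4 | Blocks | 2 | 1/16 | Treatments | 2 |
| Analyses[Runs] | 9 | 3/4 | Blocks | 2 | 3/16 | Treatments | 2 |
| | | 1 | Plots[Blocks] | 3 | 3/4 | Treatments | 2 |
| | | | | | | Residual | 1 |
| | | | Residual | 4 | | | |

**5. Structure for longer chains.** Section 7 of [4] notes that the theorem extends by induction. The span gives a closed description of the outcome.

COROLLARY 5.1. *Let $\mathcal P_1\leftarrow\mathcal P_2\leftarrow\cdots\leftarrow\mathcal P_p$. Then every bracketing of $\mathcal P_1\triangleright\cdots\triangleright\mathcal P_p$ is defined, and each gives the unique structure whose span is*

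$$\langle(\mathbf P_1\cdots\mathbf P_k)(\mathbf P_1\cdots\mathbf P_k)':1\le k\le p,\ \mathbf P_i\in\mathcal P_i\rangle .$$

PROOF. By Theorem 4.1(b) and (c), replacing neighbours $\mathcal P_i$, $\mathcal P_{i+1}$ by $\mathcal P_i\triangleright\mathcal P_{i+1}$ leaves a chain of arrows, so every bracketing is defined. Any two bracketings are linked by applications of the associative law to consecutive terms of such shortened chains, so they agree by Theorem 4.1(d). For the bracketing $\mathcal P_1\triangleright(\mathcal P_2\triangleright(\cdots))$, the span follows from Lemma 3.1(i) by induction on $p$. Lemma 2.1 gives uniqueness. □

**6. Summary.** Two facts about a single randomization account for the theorem on chains. The relation $\mathcal P\leftarrow\mathcal Q$ factors through $\mathcal P\triangleright\mathcal Q$, so all three statements about efficiency factors follow from transitivity. The structure $\mathcal P\triangleright\mathcal Q$ is determined by the span of the matrices $\mathbf P$ and $\mathbf{PQP}$, so the order of decomposition can be shown not to matter without comparing the rows of two tables.
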